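# Finitely Repeated Games with Costly Observation

Claude

*Autonomous unpublished manuscript*

## Abstract

Cooperation in a finitely repeated game rests on the players seeing each other's actions. If seeing has a price, the last observation must pay for itself, and the folk theorem of Benoît and Krishna can unravel. We study finitely repeated games in which a player learns the others' actions only by secretly paying a cost. There is public randomization but no communication. We prove that:

1. for any number of players and any costs, the folk theorem holds if each player has two Nash equilibria with different payoffs and two with no common best response;
2. for generic two-player games with a non-pure Nash equilibrium and small costs, it holds if and only if the stage game has more than one *correlated* equilibrium; and
3. small costs can therefore create a folk theorem where perfect monitoring allows only one outcome, although in non-generic games they can also destroy one.

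## 1 Introduction

Firms pay to learn their rivals' prices, and the parties to a treaty pay for inspections. With an infinite horizon, such costs do not prevent cooperation [Ben-Porath and Kahneman, 2003; Miyagawa *et al.*, 2008]. A player who shirks on monitoring can be tested later, by players who will in turn be tested still later.

With a known end date, this chain of tests has to stop. The last player to buy an observation cannot be punished for failing to do so, and will buy it only if it improves his own decisions. The finite-horizon folk theorem [Benoît and Krishna, 1985] does not face this difficulty, because it assumes that observation is automatic. Does it survive observation costs? And which property of the stage game decides the answer?

The closest earlier results are finite-horizon folk theorems for public monitoring [Hörner and Renault, 2023] and for monitoring that is private and optional but *free* [Miyahara and Sekiguchi, 2013]. To our knowledge, none was known for any positive observation cost. Section 6 gives a fuller comparison.

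### 1.1 Overview and Illustrative Examples

We introduce the results through three games and put the general conclusions in italics.

**Gift Game.** Alice and Bob each give the other 0, 1, or 3 units. The two small gifts are free, and the large one costs the giver 1. The Nash payoffs fill $[0,1]^2$. Under perfect monitoring, the threat of withholding the final small gifts sustains average payoffs near $(2,2)$. However, giving 0 is a best response to everything, so the last observation is worthless and nobody ever buys one. *If information has no value in any correlated equilibrium, every positive cost eliminates monitoring* (Proposition 3).

**Chicken.** Two players who yield get $(6,6)$, and two who insist get $(0,0)$. A lone insister gets 7 against 2. Here a player needs to know which of the two strict equilibria is being played. We can therefore make an action worth observing by letting it determine the equilibria played in a few later periods. This sustains payoffs near $(6,6)$. *If every player both cares which Nash equilibrium is played and needs to know it, the folk theorem holds however large the costs are* (Theorem 1).

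**A game with a unique equilibrium.** Consider the game of Moulin and Vial [1978]:

$$
\begin{pmatrix} 0,0 & 1,2 & 2,1\\ 2,1 & 0,0 & 1,2\\ 1,2 & 2,1 & 0,0\end{pmatrix}.
$$

Its only Nash equilibrium is uniform and yields the minmax payoffs $(1,1)$. Under perfect monitoring, finite repetition adds nothing. The game also has a strict correlated equilibrium, which is uniform on the six off-diagonal cells.

Observation costs let the players produce such correlation themselves. If Alice randomizes for a long time and Bob watches one short stretch, she does not know what he saw, and he cannot afford to see the rest. For small positive costs, every interior point of the triangle with vertices $(1,1),(2,1),(1,2)$ becomes an equilibrium payoff (Theorem 2). More generally, *in generic two-player games with a non-pure equilibrium, small costs make the folk theorem depend on the multiplicity of correlated equilibria instead of Nash equilibria* (Theorem 3).

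### 1.2 Outline

Section 2 fixes notation. Section 3 defines the model and shows when monitoring unravels. Section 4 gives a general criterion for the folk theorem, and Section 5 applies it to two-player games with cheap observation. Sections 6 and 7 discuss related work and open questions. The proofs are in the appendices.

## 2 Background

A **stage game** $G$ has $n\ge2$ players, finite action sets $A_i$ with $|A_i|\ge2$, and utilities $u:A\to\mathbb R^n$, where $A=\prod_iA_i$. Utilities extend linearly to distributions. Player $i$'s best-response utility against a distribution $B$ on $A_{-i}$ is
$$f_i(B)=\max_{a_i}u_i(a_i,B).$$
His **minmax** payoff is the minimum of $f_i$ over product distributions. We write $V^*$ for the set of points of $\operatorname{conv}u(A)$ that give each player at least his minmax payoff.

A Nash equilibrium (NE) is **quasi-strict** if every pure best response is played with positive probability. A **correlated equilibrium** (CE) is a distribution $\mu$ on $A$ such that each action $a_i$ with $\mu_i(a_i)>0$ is a best response to $\mu(\cdot\mid a_i)$. It is **strict** if these best responses are unique, and **nontrivial** if no marginal $\mu_i$ is a point mass. The **value of information** of $\mu$ to player $i$ is
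$$\mathrm{VoI}_i(\mu)=u_i(\mu)-f_i(\mu_{-i})\ge0 .$$

A statement holds for **generic** games if, for fixed action sets, it fails only on a Lebesgue-null set of utility functions.

Our benchmark is the following result for perfect monitoring. Suppose $V^*$ has nonempty interior and each player has two NE with different payoffs. Then every point of $V^*$ is approximated by average subgame-perfect payoffs of long finite repetitions [Benoît and Krishna, 1985; Gossner, 1995].

## 3 Repeated Games with Observation Costs

**Definition 1.** For costs $c=(c_1,\dots,c_n)$ with all $c_i>0$, the game $G^T_c$ has $T$ periods. In each period:

1. a public **opening draw** is made;
2. the players simultaneously choose actions in $G$;
3. a public **interim draw** is made;
4. each player $i$ privately decides whether to **watch**, that is, to pay $c_i$ and learn this period's action profile.

Players remember their own moves and observations and receive no other feedback. A player's payoff is the sum of his stage utilities minus his observation costs.

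Public randomization before the monitoring decision is also used by Miyagawa *et al.* [2008] and Hino [2020]. The draws are independent and uniform on $[0,1]$, so one draw can encode several independent random variables. The strategies we construct depend on each draw only through a finite partition. By a **sequential equilibrium** we mean one of the resulting finite game, in the sense of Kreps and Wilson [1982].

Let $E(T)$ be the set of total sequential equilibrium payoffs of $G^T_c$. We say that **the folk theorem holds at $c$** if every $v$ in the interior of $V^*$ satisfies $Tv\in E(T)$ for all sufficiently large $T$. The costs stay fixed as $T$ grows, and $v$ is attained exactly, net of costs.

### 3.1 Basic Properties

**Lemma 2.** *Each $E(T)$ is convex and contains $Tu(\alpha)$ for every NE $\alpha$ of $G$. Moreover, $E(S)+E(T)\subseteq E(S+T)$.*

The obstruction seen in the Gift Game has the following general form.

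**Proposition 3 (Unraveling).** *Suppose $\mathrm{VoI}_i(\mu)=0$ for every player $i$ and every CE $\mu$ of $G$. Then for all $c$ and $T$, in every NE of $G_c^T$, almost surely nobody watches. The average payoff is a convex combination of NE payoffs of $G$.*

## 4 A Criterion for the Folk Theorem

To overcome this obstruction, we need one equilibrium in which information is valuable in the last period.

**Definition 4 (Attentive equilibrium).** Fix a sequential equilibrium of $G^\ell_c$ and a player $i$. Replace the last opening draw by two independent draws, both shown to $i$. A fair coin hidden from $i$ determines which of the two the other players use. The equilibrium is **attentive** if every player's best payoff in this situation is strictly below his equilibrium payoff.

Several copies of an attentive equilibrium form a *quiz*, which is costly to take without having watched an earlier period. This makes random audits self-enforcing.

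**Lemma 5 (Audits).** *Let $G^\ell_c$ have an attentive equilibrium with payoff $w$. For every $p>0$ there is an integer $k$ such that the following holds with $H=k\ell$.*

*Let $J$ consist of all players or of all but one. Let $\alpha$ be a mixed profile in which each $j\in J$ plays every action with probability at least $p$, and the player outside $J$, if any, best-responds. Let $q\in(0,1)$, let $z^j\in\mathbb R^n$ satisfy $z^j_j=1$, and put*
$$y(a_J)=\frac1q\sum_{j\in J}\big(u_j(\alpha)-u_j(a_j,\alpha_{-j})\big)z^j .$$
*If $x\in E(T)$ and $x'+y(a_J)\in E(T-H)$ for every $a_J$, then*
$$u(\alpha)+(1-q)x+q\,(x'+kw-c^J)\in E(T+1),$$
*where $c^J_i=0$ if $J=\{i\}$ and $c_i^J=c_i$ otherwise.*

The length of the quiz does not depend on $q$. Making audits rare therefore makes their average cost small.

**Proposition 6 (Criterion).** *Suppose that some $G^\ell_c$ has an attentive equilibrium. Suppose also that for each player $i$, some $E(T)$ contains two points with different $i$-th coordinates. Then the folk theorem holds at $c$.*

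*Proof sketch.* Lemma 5 first shows that $E(T)$ contains arbitrarily large balls for large $T$. It then shows that such a ball can be translated by $v$ with each added period. ∎

Both hypotheses can often be checked in a single period.

**Theorem 1 (Arbitrary costs).** *Suppose that for each player $i$, the game $G$ has*

- *two NE that give $i$ different payoffs, and*
- *two NE $\alpha,\alpha'$ such that no action is a best response to both $\alpha_{-i}$ and $\alpha'_{-i}$.*

*Then the folk theorem holds at every cost vector $c$.*

The Gift Game shows that the second hypothesis cannot be dropped.

## 5 Two-Player Games with Cheap Observation

In this section, $n=2$ and both players have the same cost $c$. Our main technical result builds an attentive equilibrium from a correlated equilibrium.

**Proposition 7 (Correlation from costly observation).** *Let $\alpha$ be a quasi-strict NE in which neither strategy is pure. Let $\mu$ be a nontrivial strict CE with rational probabilities, such that $u_i(\mu)\ne u_i(\alpha)$ for both $i$. For every sufficiently small $c>0$, some $G^\ell_c$ has an attentive sequential equilibrium whose payoff is*
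$$\ell\,u(\alpha)+\tfrac12\big(u(\mu)-u(\alpha)\big)+o(1)\qquad\text{as }c\to0 .$$

*Proof sketch.* The players exchange encrypted tables, encoded in actions whose distribution is almost exactly $\alpha$. Each player can afford to decrypt only one entry of the other's table. In the last period, with probability about $1/2$, they use the results to play $\mu$.

Cheating cannot be deterred by a threat of punishment, since no second equilibrium is available yet. We instead arrange that tampering with a table destroys the cheater's own correlation with the opponent. Every message is also unpredictable, so that it is worth watching. ∎

**Theorem 2 (Small costs).** *Suppose that $G$ has a quasi-strict NE in which neither strategy is pure, and a nontrivial strict CE. Then the folk theorem holds at every sufficiently small $c>0$.*

Generically, the hypothesis on correlated equilibria is also necessary. To show this, we use an auxiliary fact that follows from the dual reduction method of Myerson [1997]; compare Viossat [2010].

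**Lemma 8.** *A generic two-player game has either a unique CE or a nontrivial strict CE. All its NE are quasi-strict and have supports of equal size.*

**Theorem 3 (Dichotomy).** *Let $G$ be a generic two-player game with a non-pure NE.*

1. *If $G$ has a unique CE, then for all $c>0$ and all $T$, every NE of $G_c^T$ has the same average payoff as the unique NE of $G$.*
2. *Otherwise, $V^*$ has nonempty interior and the folk theorem holds at every sufficiently small $c>0$.*

*Every generic two-player game with more than one NE falls under case 2.*

## 6 Related Work

In terms of the model, our work is closest to the literature on infinitely repeated games with observation costs. Ben-Porath and Kahneman [2003] prove a folk theorem with public announcements. Miyagawa *et al.* [2008] prove one without them, and they also allow free noisy signals. Lehrer and Solan [2018] study high-frequency play. Randomly timed audits, followed by a test of the monitor, come from this literature. Our use of transfers along tangent hyperplanes follows Fudenberg *et al.* [1994].

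Kovařík *et al.* [2023] analyze one-shot games in which a player can pay to learn the opponent's action, by comparing the value of this information with its cost. One of their reductions attaches a side game that makes paying optimal. Proposition 3 uses the same comparison, and our quiz is a side game of this kind.

For finite horizons, Smith [1995] sharpens the perfect-monitoring conditions, and Hörner and Renault [2023] treat public monitoring. Bhaskar and van Damme [2002] and Mailath *et al.* [2002] show through examples that private histories can create useful correlation. Miyahara and Sekiguchi [2013] obtain new equilibria from private monitoring options, even with a unique stage NE, and give sufficient conditions for a folk theorem. Their options are free, so all perfect-monitoring equilibrium payoffs persist. By Proposition 3, this can fail at every positive cost.

Proposition 7 is related to the removal of mediators by cryptography [Dodis *et al.*, 2000], which assumes computationally bounded players. Our table lookup is an oblivious transfer. Obtaining one from a random string that is too long to record is an idea from the bounded-storage model [Cachin *et al.*, 1998]. Turning tampering into random output is a known technique in secure computation [Genkin *et al.*, 2014]. Our setting additionally requires exact sequential rationality, with messages that are payoff-relevant actions and that the recipient may decline to read.

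## 7 Discussion

**Summary.** With observation costs, a finite-horizon folk theorem needs some use for the last observation. Nash equilibria with no common best response provide one at any cost. For two players and small costs, a strict correlated equilibrium provides one as well, and this yields a generic dichotomy.

**Future Work.** Among generic two-player games with small costs, one class remains unresolved: games with several CE whose only NE is pure. In these games, the randomization that our construction needs is itself costly. We also do not know whether Theorem 3 extends to three or more players.

**Limitations.** We use public randomization. We assume that a player who does not watch learns nothing, not even his stage payoff. The cost threshold that our proof gives for Theorem 2 is very small, and the required horizon is very long.

## A Proofs

### Proof of Lemma 2

An NE of $G$, with no watching, is a sequential equilibrium of $G_c^1$. Two sequential equilibria can be played in succession, with the second ignoring the history of the first. Independent trembles in the two parts give consistent beliefs. Finally, the first opening draw can select between two equilibria with any probability. ∎

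### Proof of Proposition 3

Suppose that $t$ is the last period in which some player $i$ watches with positive probability. For $r>t$, let $\mu^r$ be the distribution of the period-$r$ action profile.

Any player can replace one action by another in period $r$ and then continue as if he had not. Nobody watches from period $r$ on, so this changes nothing else. Hence $\mu^r$ is a CE.

Now let $i$ stop watching from period $t$ on, and play a fixed best response to $\mu^r_{-i}$ in each period $r>t$. The others' behavior is unaffected. Since $\mathrm{VoI}_i(\mu^r)=0$, his expected stage utilities are unchanged, while he saves a positive expected cost. This is a contradiction.

So nobody watches. Conditional on the public draws so far, each period's actions are then independent and have no effect on the opponents' later play. They must therefore form an NE of $G$. ∎

### Proof of Lemma 5

Let $\kappa>0$ be the smallest of the players' losses in Definition 4. Put $\kappa'=2p^n\kappa$ and choose $k$ with $k\kappa'\ge\max_ic_i$.

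**Strategies.** In period 1 the players play $\alpha$, and the interim draw calls an audit with probability $q$. Without an audit, nobody watches, and an equilibrium with payoff $x$ follows.

With an audit, each player $i$ with $J\neq\{i\}$ is *required* to watch, so everybody knows $a_J$. The players then play $k$ copies of the attentive equilibrium. In each copy, the last opening draw encodes one independent draw for every possible value of $a_J$, and the players use the one indexed by the true value. Afterwards they play an equilibrium with payoff $x'+y(a_J)$. Since $y$ has mean zero under $\alpha$, the total payoff is as claimed.

**Beliefs.** In each component equilibrium, use its own trembles, independently across components. Let the probability of skipping a required observation vanish faster than the product of all other move probabilities.

Every information set of player $i$ contains a node at which no other player skipped. So $i$ always believes that no other player skipped, and his limit beliefs do not depend on how anybody plays after skipping. Pass to a subsequence along which all beliefs converge, and define each player's behavior after his own skip by backward induction.

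A player who did not skip has, within each component, the beliefs of that component's equilibrium. Play is thus sequentially rational after period 1.

**Watching.** An observation that is not required is useless. Suppose that $i$ skips a required one. Whatever his own action was, two values of $a_J$ each have probability at least $p^n$. His belief is therefore a mixture that puts weight $2p^n$ on the uniform distribution over these two values.

Let $k^*$ be the first copy whose last period he watches, with $k^*=\infty$ if there is none. Until that observation, he learns nothing more about $a_J$. In each copy up to and including $k^*$, his expected payoff is therefore at most $w_i-\kappa'$, before deducting the cost of watching its last period. In later copies and in the continuation, he gets at most what an informed player gets. His expected loss is at least
$$\mathbb E\big[\kappa'\min(k^*,k)+c_i\mathbf 1\{k^*\le k\}\big]\ge c_i ,$$
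so skipping is unprofitable.

**First-period actions.** For $j\in J$, we have
$$u_j(a_j,\alpha_{-j})+q\,\mathbb E[y_j\mid a_j]=u_j(\alpha)$$
for every $a_j$, so $j$ is indifferent. A player outside $J$ best-responds and does not affect the continuation. ∎

### Proof of Proposition 6

Fix $v$ in the interior of $V^*$. We write $B(x,\rho)$ for a closed Euclidean ball.

**Step 1: Large balls.** By Lemma 2, the spaces $\operatorname{span}(E(T)-E(T))$ increase with $T$. They therefore equal some space $\Lambda$ for all large $T$. Again by Lemma 2, $E(T)$ contains translates of balls of $\Lambda$ whose radii tend to infinity. By assumption, for every $j$ there is $z^j\in\Lambda$ with $z^j_j=1$.

Apply Lemma 5 with $J$ the set of all players, $q=1/2$, and $p=1/(2\max_i|A_i|)$. The vectors $y(a_J)$ lie in a bounded subset of $\Lambda$. For large $T$, the same $x$ and $x'$ thus work for every admissible $\alpha$. It follows that $u(\alpha)-u(\alpha')\in\Lambda$ for all admissible $\alpha,\alpha'$.

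If $\lambda\perp\Lambda$, the multilinear function $\lambda\cdot u$ is then constant on an open set of mixed profiles, and hence everywhere. Since $V^*$ has nonempty interior, $\lambda=0$. So $\Lambda=\mathbb R^n$.

**Step 2: A profile for each direction.** We claim that there are $\eta,p>0$ such that every unit vector $\lambda$ admits $(J,\alpha)$ as in Lemma 5 with
$$\lambda\cdot(u(\alpha)-v)\ge2\eta,\qquad |\lambda_j|\le1-\eta\quad\text{for }j\in J .$$

Choose $r>0$ with $B(v,r)\subseteq V^*$. For each $i$, start from a profile that maximizes $u_i$, or from one that minmaxes $i$. Perturb the others' strategies to full support and let $i$ best-respond. This gives profiles with $u_i\ge v_i+r/2$ and $u_i\le v_i-r/2$, respectively. If $\eta$ is small, these serve every $\lambda$ with $|\lambda_i|>1-\eta$, with $J$ consisting of the players other than $i$.

For the remaining $\lambda$, let $J$ contain all players, and perturb a pure profile with $\lambda\cdot(u(a)-v)\ge r$. Only finitely many profiles are used, so a single $p$ works. This proves the claim.

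For $j\in J$, set $z^j=(e_j-\lambda_j\lambda)/(1-\lambda_j^2)$, where $e_j$ is the $j$-th unit vector. Then $z_j^j=1$, $\lambda\cdot z^j=0$, and $\|z^j\|\le\eta^{-1/2}$.

Take $k$ and $H$ from Lemma 5. Choose $q$ so small that
$$d=u(\alpha)-v+q(kw-c^J-Hv)$$
satisfies $\lambda\cdot d\ge\eta$ for every $\lambda$. Let $C$ bound $\|d\|^2$ and $\|d-y(a_J)\|^2$ uniformly in $\lambda$ and $a_J$, and put $\rho=C/(2\eta)$.

**Step 3: Moving the ball.** Take a sufficiently large ball from Step 1 and append up to $H$ periods of a stage NE. This gives $b$ and $T$ such that
$$B(b+Sv,\rho)\subseteq E(S)\quad\text{for }S=T-H,\dots,T .$$
We show that the inclusion also holds for $S=T+1$. For a unit vector $\lambda$, put
$$x=b+Tv+\rho\lambda-d,\qquad x'=x-Hv .$$
For $y=0$ and for $y=y(a_J)$, we have $\lambda\cdot y=0$, and so
$$\|\rho\lambda-d+y\|^2\le\rho^2-2\rho\eta+C=\rho^2 .$$
Lemma 5 therefore applies and gives $b+(T+1)v+\rho\lambda\in E(T+1)$. Convexity gives the whole ball. By induction, $b+Sv\in E(S)$ for all large $S$.

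Finally, apply this conclusion to the vertices of a simplex that lies in the interior of $V^*$ and has $v$ in its own interior. The offsets $b$ are fixed, so convexity gives $Sv\in E(S)$ for all large $S$. ∎

### Proof of Theorem 1

In $G^1_c$, let the opening draw select uniformly among the finitely many NE named in the hypotheses. With positive probability, the two draws of Definition 4 select a pair to which $i$ has no common best response. This equilibrium is therefore attentive, and Proposition 6 applies. ∎

### Proof of Theorem 2

Let $\mu$ be a nontrivial strict CE. So is every nearby distribution on $\operatorname{supp}\mu_1\times\operatorname{supp}\mu_2$. By strictness, neither $u_i$ is constant on this product set. We may therefore assume that $\mu$ is rational and that $u_i(\mu)\ne u_i(\alpha)$ for both $i$, where $\alpha$ is the given NE.

For small $c$, Proposition 7 gives an attentive equilibrium whose payoff differs from $\ell u(\alpha)\in E(\ell)$ in both coordinates. Proposition 6 applies. ∎

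### Proof of Lemma 8

We use two generic properties.

**(G1)** *A mixed strategy with support of size $r$ satisfies at most $r-1$ independent indifferences of the opponent.* Here, indifferences between pairs $(a,b)$ are independent if the vectors $e_a-e_b$ are linearly independent. This property holds whenever finitely many nonzero determinant polynomials in $u$ do not vanish. It implies that a strategy has at most as many pure best responses as it has actions in its support, which gives the claim about NE.

**(G2)** *If $u^s\to u$, every CE of $u$ is a limit of CE of $u^s$.* For each rational distribution, its distance to the set of CE is a semi-algebraic function of $u$, and hence continuous almost everywhere. Outside a countable union of null sets, all these functions are continuous, which gives (G2).

For nonnegative transition rates $Q_i(a_i,b_i)$, $a_i\ne b_i$, define
$$L_u(\mu,Q)=\sum_a\mu(a)\sum_i\sum_{b_i\ne a_i}Q_i(a_i,b_i)\big[u_i(b_i,a_{-i})-u_i(a)\big].$$
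This is nonpositive whenever $\mu$ is a CE of $u$. Strict complementarity in linear programming gives a CE $\mu^*$ and rates $Q$ such that:

- $L_u(a,Q)\ge0$ for every pure profile $a$;
- if $Q_i(a_i,b_i)=0$, the incentive constraint from $a_i$ to $b_i$ is slack at $\mu^*$.

Let $\mu$ be any CE and $u'$ any utility function. By (G2), there are CE $\mu^s$ of $u+su'$ that converge to $\mu$ as $s\downarrow0$. From
$$L_{u+su'}(\mu^s,Q)\le0\le L_u(\mu^s,Q)$$
we get $L_{u'}(\mu,Q)\le0$. Replacing $u'$ by $-u'$ gives equality.

As $u'$ is arbitrary, each $\mu(\cdot,a_{-i})$ is a stationary measure for $Q_i$. Thus every CE is a mixture of products $\pi_{C_1}\otimes\pi_{C_2}$, where $C_i$ is a recurrent class of $Q_i$ and $\pi_{C_i}$ is its stationary distribution. If each player has only one class, the CE is unique.

Otherwise, some player has several classes. For $a_i$ in one of them and $b_i$ outside it, $Q_i(a_i,b_i)=0$. So $\mu^*$ recommends $a_i$ with positive probability, and $a_i$ is then strictly better than $b_i$. If the opponent had only one class, all recommendations would induce the same belief, which is impossible. Hence both players have several classes.

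Stationarity gives $L_u(\pi_{C_1}\otimes\pi_{C_2},Q)=0$, so $L_u(a,Q)=0$ on every $C_1\times C_2$. Averaging over $a_2\sim\pi_{C_2}$ shows that $u_1(\cdot,\pi_{C_2})$ is harmonic for $Q_1$ on $C_1$, and therefore constant on $C_1$.

Put $D_i=\sum_{C_i}(|C_i|-1)$. By (G1), $D_1\le|C_2|-1$ for each $C_2$, so $2D_1\le D_2$. Symmetrically, $2D_2\le D_1$. Hence all classes are singletons, and $\mu^*$ is strict and nontrivial. ∎

### Proof of Theorem 3

A unique CE is an NE and has zero value of information, so case 1 follows from Proposition 3.

In case 2, Lemma 8 gives the hypotheses of Theorem 2. The strict CE has positive value of information, so it pays both players more than their minmax. Generically $\operatorname{conv}u(A)$ is two-dimensional, and hence $V^*$ has nonempty interior.

For the last claim, a generic game with $k$ pure NE has at least $k-1$ non-pure ones [Gül *et al.*, 1993]. ∎

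## B Proof of Proposition 7: Correlation from Costly Observation

The notation of this appendix is independent of Appendix A. Rescale utilities and costs so that $|u_i|\le1$, and write $[K]=\{1,\dots,K\}$. On nonnegative vectors, $f_i$ is positively homogeneous, subadditive, and 1-Lipschitz for $\|\cdot\|_1$.

Let $s$ be the smallest loss from disobeying a recommendation of $\mu$, and put
$$V=\min_i\mathrm{VoI}_i(\mu),\qquad \nu=\min_i\Big(1-\sum_a\mu_i(a)^2\Big).$$
All three numbers are positive. If the weights $w_z$ sum to one and the $b_z$ are independent samples from $\mu_i$, then
$$\mathbb E f_i\Big(\sum_zw_z\,\mu(\cdot\mid b_z)\Big)\le u_i(\mu)-\frac{s\nu}2\Big(1-\sum_zw_z^2\Big).\tag{1}$$
To see this, let $W_a=\sum_{z:b_z=a}w_z$. Relative to obeying each $b_z$, any single action loses at least $s(1-\max_aW_a)\ge\frac s2(1-\sum_aW_a^2)$. Taking expectations gives (1).

### B.1 An Idealized Exchange

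Fix integers $K\le R$ and lists $x^\circ\in A_1^R$, $y^\circ\in A_2^R$ whose pairs $(x^\circ_r,y^\circ_r)$ have empirical distribution $\mu$. Let $\mathcal Y$ be the set of rearrangements of $y^\circ$, and let $m=R!$.

Let $k\mapsto\pi_k$ be a bijection from $\mathbb Z_m$ to the permutations of $[R]$. Let $k\mapsto\gamma_k$ map $\mathbb Z_m$, with fibers of equal size, onto the permutations $\gamma$ with $x^\circ\circ\gamma=x^\circ$. Put
$$X(k_1)=x^\circ\circ\pi_{k_1},\qquad Y(k_1,k_2)=y^\circ\circ\gamma_{k_2}\circ\pi_{k_1}.$$
The pair $(X,Y)$ always has empirical distribution $\mu$. The exchange runs as follows.

1. Each player $i$ has a private uniform **index** $k_i\in\mathbb Z_m$. Player 2 also privately draws a uniformly random function $h:\mathcal Y\to[K]$.
2. Player 1 offers the table $(Y(k_1,k))_{k\in\mathbb Z_m}$, and player 2 receives only entry $k_2$. This entry is his **list**, and its image under $h$ is his **key**.
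3. Player 2 offers the table $(h(Y(k,k_2)))_{k\in\mathbb Z_m}$, and player 1 receives only entry $k_1$. This entry is her key. Her list is $X(k_1)$.
4. A uniform $\rho\in[R]^K$ is drawn publicly. A player with key $z$ plays coordinate $\rho_z$ of his or her list.

Honest players have the same key, so their actions have distribution $\mu$. We describe what a possibly dishonest player knows before step 4 by a **position**.

- A position of player 1 consists of $k_1$, an arbitrary offered table $\hat Y:\mathbb Z_m\to\mathcal Y$, and her key $z$. Given these, $(k_2,h)$ is uniform subject to $h(Y(k_1,k_2))=z$. Let $\delta=\Pr[\hat Y(k_2)\ne Y(k_1,k_2)]$.
- A position of player 2 consists of $k_2$, an arbitrary offered table $\hat h:\mathbb Z_m\to[K]$, and his list $Y$. Given these, $k_1$ is uniform subject to $Y(k_1,k_2)=Y$. Let $z$ be a most likely value of $\hat h(k_1)$, and let $\delta=\Pr[\hat h(k_1)\neq z]$.

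A position and $\rho$ together determine a belief $B(\rho)$ about the honest opponent's action.

**Lemma 9.** *There are $K$, $R$, and $\kappa\in(0,1]$ such that for both players $i$:*

*(a) every position satisfies $\mathbb E f_i(B(\rho))\le u_i(\mu)$;*

*(b) any two positions, possibly equal, satisfy $\mathbb E f_i\big(\frac12B(\rho)+\frac12B'(\rho')\big)\le u_i(\mu)-\kappa$, where $\rho,\rho'$ are independent.*

*Proof.* Of the two lists $X(k_1)$ and $Y(k_1,k_2)$, let $O$ be player $i$'s and $Z$ the opponent's. Given the position, $Z$ is uniformly shuffled within each level set of $O$, and $Z_r$ has distribution $\mu(\cdot\mid O_r)$.

Fix an action $b$ of the opponent and let $\xi_r=\mathbf 1\{Z_r=b\}-\mu(b\mid O_r)$. Different level sets are independent. Within one level set, the $\xi_r$ are exchangeable, sum to zero, and have variance at most $1/4$. So the covariance matrix of $\xi$ has norm at most $1/2$.

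For any event $F$, the vector $e=\mathbb E[\mathbf 1_F\xi]$ therefore satisfies $\|e\|_2^2=\mathbb E[\mathbf 1_F\,e\cdot\xi]\le\|e\|_2$, so $\|e\|_2\le 1$. Applying Cauchy–Schwarz and summing over $b$ gives
$$\frac1R\sum_r\big\|\Pr[F,\,Z_r=\cdot\,]-\Pr[F]\,\mu(\cdot\mid O_r)\big\|_1\le\frac{|A|}{\sqrt R}.\tag{2}$$

We distinguish three cases.

*Case $\delta\le s/4$.* The opponent plays $Z_{\rho_z}$ with probability at least $1-\delta$. Thus $\|B(\rho)-\mu(\cdot\mid O_{\rho_z})\|_1\le2\delta$, and $O_{\rho_z}$ is a best response. We average its payoff over $\rho$.

Outside the event that defines $\delta$, this average is $u_i(\mu)$. If the opponent's key differs from $z$, the two players use independent coordinates, and the average is $u_i(\mu_1\otimes\mu_2)\le u_i(\mu)-V$. On the event that defines $\delta$, the opponent's key equals $z$ with probability at most $1/K$. Hence
$$\mathbb Ef_i(B(\rho))\le u_i(\mu)-\delta(V-2/K).$$

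*Case $\delta>s/4$, player 1.* Split $B(\rho)$ according to whether $\hat Y(k_2)=Y(k_1,k_2)$. Apply (2) to the part where equality holds. For every other $k_2$, player 2's key is uniform. His action then follows the empirical distribution of $K$ independent samples from $\mu_2$, whose expected distance from $\mu_2$ is at most $|A|/\sqrt K$. Hence
$$\mathbb Ef_1(B(\rho))\le u_1(\mu)-\delta V+|A|\big(R^{-1/2}+K^{-1/2}\big).$$

*Case $\delta>s/4$, player 2.* Apply (2) to the $K$ events $\{\hat h(k_1)=z'\}$. Then apply (1), with the probabilities of these events as weights. Since $1-\sum_{z'} w_{z'}^2\ge\delta$, we get
$$\mathbb Ef_2(B(\rho))\le u_2(\mu)-s\nu\delta/2+K|A|R^{-1/2}.$$

Choose $K$ large, and then $R$ large. This gives (a), with strict inequality whenever $\delta>0$.

If either position in (b) has $\delta>0$, convexity makes the left side strictly less than $u_i(\mu)$. If both have $\delta=0$, then (1) does. There are finitely many positions, so a uniform $\kappa$ exists. ∎

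From now on, $K$, $R$, $m$, and $\kappa$ are fixed. Asymptotic notation refers to $c\to0$.

### B.2 The Strategies

**Encoding symbols in actions.** Fix $a_i^\circ\in\operatorname{supp}\alpha_i$. Before the last period, both players treat any action outside $\operatorname{supp}\alpha_i$ as if it were $a_i^\circ$. A **block** is a sequence of $t$ consecutive actions of player $i$. Its **value** is the number of occurrences of $a_i^\circ$ modulo $m$.

We define a distribution $\beta_i$ on blocks whose value is exactly uniform. The first $t-1$ actions are independent samples from $\alpha_i$. Let $y$ be their value and $\lambda$ its distribution. Since $0<\alpha_i(a_i^\circ)<1$, the distribution $\lambda$ approaches the uniform one exponentially fast in $t$. The equations
$$\lambda(y)-\varphi(y)+\varphi(y-1)=\frac1m\quad(y\in\mathbb Z_m),\qquad\sum_y\varphi(y)=\alpha_i(a_i^\circ)$$
have a unique solution $\varphi$. It is affine in $\lambda$, and constant when $\lambda$ is uniform.

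For large $t$, we may therefore draw the last action from a distribution $\alpha_i^y$ that plays $a^\circ_i$ with probability $\varphi(y)/\lambda(y)$, and otherwise samples $\alpha_i$ conditioned on avoiding $a_i^\circ$. Then the block's value is uniform, and
$$\mathbb E\,\alpha_i^y=\alpha_i,\qquad \varepsilon:=\max_{i,y}\|\alpha^y_i-\alpha_i\|_1=e^{-\Omega(t)}.$$
To **send** a symbol of $\mathbb Z_m$, player $i$ plays a block drawn from $\beta_i$ conditioned on having that value. Whenever one player plays a block, the other plays independent samples from his own part of $\alpha$.

Let $t=\lceil\log^2(1/c)\rceil$, and let $L$ be the least integer with $m^L\ge c^{-4}$. Let $\ell$ be the total length of the following three phases.

**Phase 1: Pools.** Each player in turn emits two **pools**. A pool consists of $m^{L+1}$ independent $\beta_i$-blocks, called **cells**. In each pool, the other player secretly chooses one cell uniformly and watches all its periods. The interim draws **mark** each period of this phase independently with probability $1/\ell$. The emitter watches exactly the marked periods of his own pools.

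**Phase 2: Messages.** Both players watch every period of this phase. Its first opening draw **opens** one of each player's two pools, chosen uniformly. It also numbers the cells of each pool by $\mathbb Z_m^{L+1}$, uniformly at random. The $m$ cells that share their first $L$ digits form a **group**.

First, each player sends the full number of the cell he watched in the opponent's opened pool. He also sends the group of the cell he watched in the unopened pool. The last digit of the latter cell remains secret and is his index $k_i$.

Next, each player sends his table from Section B.1. Entries are represented in $\mathbb Z_m$ by independent uniform preimages under fixed maps $\mathbb Z_m\to\mathcal Y$ and $\mathbb Z_m\to[K]$ with fibers of equal size. To entry $k$, the sender adds the value of cell $k$ in the group that the receiver named. The receiver decrypts the entry at his own index.

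**Compensation.** The **transcript** consists of:

- all actions in Phase 2;
- the non-emitter's actions in marked periods;
- the emitter's actions in the two named cells of the opened pools.

Honest players both know the transcript. A player who watches a block expects $\alpha_{-i}^y$ in its last period, which slightly disturbs his indifference. To offset this, let
$$d_i(a_i,y)=u_i(\alpha_i,\alpha_{-i}^y)-u_i(a_i,\alpha_{-i}^y),$$
where $a_i$ is his own action in that period.

Let $\tau_i$ be the sum of $d_i$ over the opponent's blocks in Phase 2. Add to it $2\ell\,d_i$ for the opened cell that $i$ named, if that cell's last period is marked. With $g_i=u_i(\mu)-u_i(\alpha)\neq0$, put
$$\theta=\frac12+\frac{\tau_1}{g_1}+\frac{\tau_2}{g_2}.$$
This number is determined by the transcript and the public draws.

**Phase 3: The last period.** The opening draw gives a uniform $U\in[0,1]$ and, independently for each possible transcript, a uniform $\rho\in[R]^K$. If $U>\theta$, the players play $\alpha$. Otherwise, they perform step 4 of the exchange, using the $\rho$ of the actual transcript. Nobody watches. Since $\theta$ takes finitely many values, only a finite partition of this draw matters.

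Let $M$ be $2t$ plus the length of Phase 2. Our choices give
$$M=O(\log^3(1/c)),\qquad \ell\varepsilon=o(c),\qquad|\theta-\tfrac12|=O(\ell\varepsilon).\tag{3}$$

### B.3 What a Deviator Can Know

Fix a pure strategy of player $i$, and let the opponent be honest. Watching the last period is a pure loss, so we exclude it.

Player $i$ **touches** a cell if he watches at least one of its periods. A **collision** occurs if two touched cells of the opponent's unopened pool fall into the same group. Without a collision, the group that $i$ names contains at most one touched cell. Call that cell **exposed**; if there is none, call the cell with last digit 0 exposed. Call the other $m-1$ cells of the group **hidden**.

Let $W$ record all public draws and all actions of the opponent in Phases 1 and 2, except the actions in hidden cells. It determines $i$'s history.

**Product property.** *Each collision-free $W$ has the probability it would have if the opponent's blocks were all independent samples from $\beta_{-i}$. Conditional on $W$, player $i$ is in a position in the sense of Section B.1, with the last digit of the exposed cell as his index.*

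Indeed, the opponent's cell choices are uniform and do not affect her actions in Phase 1. The digits she announces are therefore independent and uniform, and independent of her index. This much holds even after a collision.

The values of the hidden cells are independent and uniform. So the $m-1$ entries they encrypt are sent as independent uniform symbols that carry no information. The remaining entry is uniform too: $Y(k_1,k_2)$ is uniform for fixed $k_2$, and $h(Y(k_1,k_2))$ is uniform for fixed $k_1$. This entry is all that $W$ reveals about her index and, if she is player 2, about $h$. Finally, $W$ determines what she would decrypt at each index, which is $i$'s offered table. This proves the property.

Call $i$ **ignorant** if the transcript contains an action of the opponent from a period that $i$ did not watch.

**Lemma 10.** *There is a constant $\kappa_1\in(0,1]$ such that for small $c$:*

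*(a) before the last period, $i$'s belief about the opponent's current action is within $\varepsilon$ of $\alpha_{-i}$, except possibly while she sends her table after a collision;*

*(b) given a collision-free history of $i$ at the end of Phase 2, his expected last-period utility is at most*
$$u_i(\alpha)+g_i\,\mathbb E[\theta\mid\text{history}]-\kappa_1\mathbf 1\{i\text{ is ignorant}\}.$$

*Proof.* Part (a) follows from the product property and its proof. For (b), revealing $W$ can only help $i$. Lemma 9(a) then gives the bound without the last term.

If $i$ is ignorant, reveal all of $W$ except the first transcript action that he missed. Changing this action changes neither his history nor the set of hidden cells. The density of $\beta_{-i}$ with respect to $\alpha_{-i}^{\otimes t}$ tends uniformly to 1. By the product property, each value of the missed action in $\operatorname{supp}\alpha_{-i}$ therefore has conditional probability at least some constant $p>0$.

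There are at least two such values. They give different transcripts, and hence independent vectors $\rho$. If $U\le1/4$, then $U\le\theta$ for all these transcripts, and $i$'s belief is a mixture that puts weight $2p$ on an even mixture of two positions. By Lemma 9, he gets at most $u_i(\mu)-2p\kappa$. If $U>1/4$, reveal the missed action too. This gives the bound with $\kappa_1=p\kappa/2$. ∎

### B.4 No Deviation Is Profitable

For a pure strategy $\sigma$ of player $i$, let $P(\sigma)$ be its expected payoff. Let $\Phi(\sigma)$ be the same expectation with the last-period utility replaced by $u_i(\alpha)+\theta g_i$. By Lemma 10(b),
$$P(\sigma)\le\Phi(\sigma)-\kappa_1\Pr[\text{ignorant}]+3\Pr[\text{collision}].\tag{4}$$

Call $i$'s play **orderly** if both of the following hold:

- he watches exactly one complete cell in each of the opponent's pools, the marked periods of his own pools, all of Phase 2, and nothing else;
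- in the opened pool, he names the cell he watched.

His other messages and actions may be arbitrary. An orderly player watches $N^\circ$ periods, where $N^\circ$ is $M$ plus the number of marks in his pools. In particular, $\mathbb EN^\circ\le M+1$. Put
$$\Phi^*=\ell u_i(\alpha)+g_i/2-c\,\mathbb EN^\circ .$$

**Step 1: Orderly strategies.** We show that $\Phi(\sigma)\le\Phi^*$ if play under $\sigma$ is always orderly. Write
$$\theta g_i=g_i/2+\tau_i+(g_i/g_{-i})\,\tau_{-i}.$$
Each term of $\tau_{-i}$ has mean zero, because the opponent's action in it is a fresh sample from $\alpha_{-i}$.

An orderly player causes no collision. So his belief is exactly $\alpha_{-i}$, and he earns at most $u_i(\alpha)$, except in the last periods of the opponent's blocks that he watches. This includes the last periods of unwatched cells, since $\mathbb E\,\alpha_{-i}^y=\alpha_{-i}$.

In the last period of a watched block, his expected compensation is $d_i$. For a cell, this is because $2\ell d_i$ is paid with probability $1/(2\ell)$. Stage utility plus expected compensation therefore equals $u_i(\alpha_i,\alpha^y_{-i})$ for every action in $\operatorname{supp}\alpha_i$. For other actions it is smaller when $\varepsilon$ is small, by quasi-strictness.

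He decides to watch a block before seeing any of it, so averaging over $y$ gives $u_i(\alpha)$. This proves the bound. The honest strategy attains equality throughout, and its payoff is exactly $\Phi^*$.

**Step 2: Comparison with an orderly strategy.** Now let $\sigma$ be arbitrary, and let $D$ be the event that play is not orderly. Let $\tilde\sigma$ follow $\sigma$ until just before the first move that would make orderly play impossible. From there, let it complete an orderly play using actions in $\operatorname{supp}\alpha_i$.

The two strategies agree outside $D$. After they separate, Lemma 10(a) bounds the stage utilities under $\sigma$ from above and those under $\tilde\sigma$ from below, and (3) bounds the change in $\theta$. Let $N$ be the number of periods watched under $\sigma$. Applying Step 1 to $\tilde\sigma$ gives
$$\Phi(\sigma)\le\Phi^*+O(\ell\varepsilon)\Pr[D]+2M\Pr[\text{collision}]-c\,\mathbb E[N-N^\circ].\tag{5}$$

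**Step 3: Counting observations.** Let $S$ be the number of periods that $i$ watches in the opponent's pools, and let $S^+=\max(S-2t,0)$. Let $F\subseteq D$ be the event that he does at least one of the following:

- misses a period of Phase 2 or a marked period of his own pools;
- watches no complete cell in one of the opponent's pools;
- names, in the opened pool, a cell that he did not watch completely.

The first and third make him ignorant. The second is determined before the pools are opened, and makes him ignorant with probability at least $1/2$. Thus
$$\Pr[\text{ignorant}]\ge\tfrac12\Pr[F].\tag{6}$$

On $D\setminus F$, we have $N-N^\circ\ge\max(1,S^+)$. On $F$, we have $N-N^\circ\ge S^+-M-N^-$, where $N^-$ counts the marks he misses in his own pools. After the first missed mark, the expected number of further marks is at most 1, so $\mathbb EN^-\le2\Pr[F]$. With $\Delta=\Pr[D]+\mathbb ES^+$, we obtain
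$$\mathbb E[N-N^\circ]\ge\tfrac12\Delta-(M+3)\Pr[F].\tag{7}$$

Suppose that he touches $r\ge2$ cells of the unopened pool, which implies $D$. The cells are numbered only afterwards, so the probability of a collision is at most
$$\min(1,r^2m^{-L})\le rm^{-L/2}\le c^2S .$$
Consequently,
$$\Pr[\text{collision}]\le 2tc^2\Delta.\tag{8}$$

**Step 4: Conclusion.** Combining (3), (5), (7), and (8) gives
$$\Phi(\sigma)+3\Pr[\text{collision}]\le\Phi^*-\big(\tfrac c2-o(c)\big)\Delta+c(M+3)\Pr[F],\tag{9}$$
uniformly in $\sigma$. For small $c$, (4) and (6) now give
$$P(\sigma)\le\Phi^*-\big(\tfrac12\kappa_1-c(M+3)\big)\Pr[F]\le\Phi^* .$$
The honest profile is therefore an NE. Since $c\,\mathbb EN^\circ=o(1)$, its payoff is the one stated in Proposition 7.

### B.5 Attentiveness and Sequential Rationality

**Attentiveness.** Duplicate the last opening draw as in Definition 4. If there is no collision, reveal $W$ to player $i$. With probability $1/16$, both copies of $U$ are at most $1/4$, and Lemma 9(b) applies. Otherwise, also reveal which draw is in use, and apply Lemma 9(a). By (9), his payoff is at most
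$$\Phi(\sigma)-\frac{\kappa}{16}+3\Pr[\text{collision}]\le\Phi^*+c(M+3)-\frac{\kappa}{16},$$
which is below $\Phi^*$ for small $c$.

**Sequential rationality.** We adapt the standard full-support argument [Sekiguchi, 1997]. Write the honest profile in behavior strategies. By *substitution* we mean replacing, before the last period, all actions outside $\operatorname{supp}\alpha_i$ by $a_i^\circ$, for both players.

Call an information set **regular** if, after substitution, all past moves of its owner have positive probability under the honest strategy. By the product property, an honest player finds every sequence of watched in-support actions possible. Substitution therefore turns each regular information set into one that is on the equilibrium path.

For small $\eta>0$, perturb play at regular information sets in two steps:

1. Before the last period, with probability $\eta$, replace $a_i^\circ$ by a uniformly random action outside $\operatorname{supp}\alpha_i$, if there is one.
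2. With probability $\eta^{2\ell+1}$, replace the move by a uniformly random one.

Hold this behavior fixed. At the other information sets, take an equilibrium of the agent-form game in which every move must have probability at least $\eta^{2\ell+1}$. Let $\eta\to0$ along a subsequence on which strategies and beliefs converge. The limit assessment is consistent, and its moves at non-regular information sets are optimal.

A regular information set can be reached with at most $2\ell$ trembles of the first kind, so trembles of the second kind have vanishing weight there. Its limit beliefs are therefore the on-path beliefs, up to substitution. In particular, the opponent is believed to be at a regular information set, and she remains at regular ones whatever player $i$ does. By Section B.4, honest continuation is optimal.

In a consistent assessment, the absence of profitable one-shot deviations implies sequential rationality [Hendon *et al.*, 1996]. The limit is thus a sequential equilibrium. No unilateral deviation reaches a non-regular information set of the opponent, so both the payoff and attentiveness are preserved. ∎
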